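\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\coH}{co\mathcal H^1}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\rn}{\mathbb R^n}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[$AM$--modulus and Hausdorff measure: a short proof]
{A short proof that the $AM$--modulus measure is comparable to the Hausdorff measure of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete metric space with a doubling measure and a $1$--Poincar\'e inequality. Honzlov\'a Exnerov\'a, Mal\'y and Martio proved that the $AM$--modulus of the paths meeting a set $E\subset X$ is comparable to the Hausdorff measure of $E$ of codimension one, whenever $E$ is Suslin or has $\sigma$--finite measure. We give a short self--contained proof. It uses no Newtonian spaces, no $BV$ theory and no variational capacities, and it applies the Poincar\'e inequality to Lipschitz functions only.
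\end{abstract}

\maketitle

\section{Introduction}

The approximation modulus, or $AM$--modulus, was introduced by Martio \cite{M} as a tool for functions of bounded variation in a metric measure space $X$. Write $\Gamma(E)$ for the family of paths which meet $E\subset X$, and $\coH$ for the Hausdorff measure of codimension one. The main theorem of Honzlov\'a Exnerov\'a, Mal\'y and Martio \cite[Theorems 4.4 and 4.5]{HMM} says that
\begin{equation}\label{Emain}
C_1\,\coH(E)\le AM(\Gamma(E))\le C_2\,\coH(E)
\end{equation}
for Suslin sets and for sets of $\sigma$--finite $\coH$--measure, if $X$ is complete and doubling and supports a $1$--Poincar\'e inequality. The right inequality is elementary and goes back to \cite{M}. The purpose of this note is a simpler proof of the left one, under the same hypotheses and with the same dependence of the constants.

The proof in \cite{HMM} passes through three capacities. The Lipschitz capacity is identified on compact sets with the Newtonian capacity, by the theory in \cite{BB}, and then with the $M_1$-- and $AM$--moduli of a condenser, by two theorems from \cite{HKMM}. It is shown to be strongly subadditive and hence a Choquet capacity. Compactness in $BV$ and the co--area formula lead to a perimeter capacity, and a boxing inequality leads from there to $\coH$. The last step requires a separate proof that $E$ has measure zero.

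We reduce to compact sets \emph{before} any analysis is done, by applying Choquet's theorem to a covering content (Lemma \ref{Linner}). This step uses neither paths nor the Poincar\'e inequality, and after it no capacity has to be extended to non--compact sets. For a compact set $K$ we work in one small ball at a time, so that the measure of $K$ plays no role. The Hahn--Banach theorem gives a measure on curves starting in $K$ which, averaged along the curves, is dominated by the measure of $X$. A boxing argument bounds its mass from below by the content of $K$, and Fatou's lemma bounds it from above in terms of any admissible sequence. Thus boxing, duality and capacitability occur in both proofs, but the theory which links them in \cite{HMM} is not needed. Apart from textbook analysis we quote only Choquet's theorem and, for the $\sigma$--finite case, the measurability of Suslin sets.

The individual techniques are known. Lemma \ref{Lbox} is a local form of Gustin's boxing argument \cite{Gus}, as adapted to metric spaces in \cite{KKST} and \cite[Lemma 4.2]{HMM}. The use of discrete chains, as in Lemma \ref{Lchain}, goes back to Semmes, see the appendix of \cite{Ch}; see also \cite{EP}. Duality between moduli and measures on curves is developed in \cite{ADS}, \cite{DEKS} and \cite{HKMM}. Lemma \ref{Ldual} proves the special case that we need, by the device used in Howroyd's proof of Frostman's lemma \cite{How}, \cite[Chapter 8]{Mat}. The proof of Lemma \ref{Linner} is an easy instance of the classical increasing sets lemma, see \cite{Dav} and \cite[2.10.22]{Fed}. The family of balls used there appears, for $\coH$, in \cite[Section 3]{La}.

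\section{Preliminaries}

Let $(X,d)$ be a metric space with at least two points and let $\mu$ be a Borel regular measure in $X$. A ball $B=B(x,r)$ is open and comes with a specified centre and radius. We write $tB=B(x,tr)$ and $\overline B(x,r)=\{y: d(x,y)\le r\}$. The measure $\mu$ is \textit{doubling} if $0<\mu(2B)\le C_\mu\,\mu(B)<\infty$ for all balls $B$.

A \textit{path} is a non--constant rectifiable curve, parametrized by arc length. A sequence $(\rho_i)$ of non--negative Borel functions is \textit{admissible} for a path family $\Gamma$ if $\liminf_i\int_\gamma\rho_i\,ds\ge1$ for all $\gamma\in\Gamma$, and
$$
AM(\Gamma)=\inf\Bigl\{\liminf_{i\to\infty}\int_X\rho_i\,d\mu\colon (\rho_i)\text{ admissible for }\Gamma\Bigr\}.
$$
The \textit{Hausdorff measure of codimension one} is $\coH=\sup_{\delta>0}\coH_\delta$, where
$$
\coH_\delta(E)=\inf\Bigl\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}\colon E\subset\bigcup_jB(x_j,r_j),\ \sup_jr_j<\delta\Bigr\}
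$$
and the covers are finite or countable. Like every measure obtained by Carath\'eodory's construction from open sets, $\coH$ is a Borel regular outer measure. Every such outer measure $\nu$ satisfies
\begin{equation}\label{Ereg}
\nu\Bigl(\bigcup_nA_n\Bigr)=\lim_{n\to\infty}\nu(A_n)\qquad\text{for arbitrary sets }A_1\subset A_2\subset\cdots,
\end{equation}
see \cite[2.1.5 and 2.10.1]{Fed}.

We first reproduce the upper bound from \cite{M} and \cite[Theorem 2.1]{HMM}.

\begin{thm}\label{Tupper}
If $\mu$ is doubling, then $AM(\Gamma(E))\le C_\mu\,\coH(E)$ for all $E\subset X$.
\end{thm}

\begin{proof}
Let $\coH(E)<\infty$. For each $i$ cover $E$ by balls $B_{ij}$ of radii $r_{ij}<1/i$ with $\sum_j\mu(B_{ij})/r_{ij}\le\coH(E)+1/i$, and put $\rho_i=\sum_j\chi_{2B_{ij}}/r_{ij}$. A path in $\Gamma(E)$ of diameter greater than $4/i$ meets some $B_{ij}$ and leaves $2B_{ij}$, so the integral of $\rho_i$ over it is at least $1$. Hence $(\rho_i)$ is admissible for $\Gamma(E)$, and $\int_X\rho_i\,d\mu\le C_\mu(\coH(E)+1/i)$.
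\end{proof}

For a Lipschitz function $u$ let
$$
|\nabla u|(x)=\liminf_{r\to0}\ \sup_{y\in B(x,r)}\frac{|u(y)-u(x)|}{r},
$$
and let $u_B$ be the mean value of $u$ in $B$. From now on we make the assumptions (A):
\begin{itemize}
\item $X$ is complete and $\mu$ is doubling,
\item there are $C_P,\lambda\ge1$ such that for all balls $B=B(x,r)$ and all Lipschitz functions $u$ with bounded support
\begin{equation}\label{EP}
\int_B|u-u_B|\,d\mu\le C_P\,r\int_{\lambda B}|\nabla u|\,d\mu .
\end{equation}
\end{itemize}
The $BV$--Poincar\'e inequality assumed in \cite{HMM} has the total variation of $u$ in $\lambda B$ in place of the last integral. It implies \eqref{EP}, since for Lipschitz $u$ that variation is at most the integral, by its definition. The letter $C$ denotes constants which depend only on $C_\mu$, $C_P$ and $\lambda$.

Under (A), closed bounded sets are compact. Moreover, if $B(z,s)\ne X$, then some point has distance exactly $s$ from $z$. Otherwise $B(z,s)$ would be compact and open, its characteristic function $u$ would be Lipschitz with $|\nabla u|=0$, and \eqref{EP} would fail in a large ball.

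It is convenient to record a bound for the speed together with a curve. Let $\Xi$ be the set of pairs $\xi=(\gamma,\ell)$ such that $\gamma\colon[0,1]\to X$ is $\ell$--Lipschitz. It is a closed subset of the Polish space $C([0,1],X)\times[0,\infty)$. For a Borel function $\rho\ge0$ put
$$
I_\xi(\rho)=\ell\int_0^1\rho(\gamma(t))\,dt .
$$
This is a Borel function of $\xi$, and a continuous one if $\rho$ is continuous. We have $\int_\gamma\rho\,ds\le I_\xi(\rho)$, with equality if $\gamma$ has constant speed $\ell$. In particular, if $(\rho_i)$ is admissible for $\Gamma(E)$, then
\begin{equation}\label{Eadm}
\liminf_{i\to\infty}I_\xi(\rho_i)\ge1\qquad\text{whenever $\gamma$ is non--constant and }\gamma(0)\in E.
\end{equation}

\section{Compact sets and measures on curves in $X$}

In the first three lemmata we fix $\delta>0$ and a ball $B=B(z,r)$ with
\begin{equation}\label{Er}
25\lambda r<\delta,\qquad 6r<\diam X,
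\end{equation}
and a compact set $K\subset\overline B(z,r)$. We write $Y=\overline B(z,3r)$.

\begin{lemma}\label{Lbox}
Let $u\colon X\to[0,1]$ be Lipschitz, $u\ge1/2$ on $K$ and $u=0$ outside $2B$. Then
$$
\coH_\delta(K)\le C\int_{2B}|\nabla u|\,d\mu .
$$
\end{lemma}

\begin{proof}
Denote the last integral by $a$. The function $\psi(t)=\int_{\{0<u\le t\}}|\nabla u|\,d\mu$ is non--decreasing with values in $[0,a]$, so $\psi'(t)\le2a$ for some $t\in(0,1/2)$. The set $F=\{u>t\}$ is open and $K\subset F\subset2B$. As $\varepsilon\to0^+$, the Lipschitz functions $v_\varepsilon=\min\{1,(u-t)_+/\varepsilon\}$ tend pointwise to $\chi_F$, and
\begin{equation}\label{Elayer}
\int_X|\nabla v_\varepsilon|\,d\mu\le\frac{\psi(t+\varepsilon)-\psi(t-\varepsilon)}{\varepsilon}\longrightarrow2\psi'(t)\le4a .
\end{equation}

Let $x\in K$, $\theta(s)=\mu(F\cap B(x,s))/\mu(B(x,s))$ and $\eta=C_\mu^{-4}/2$. By \eqref{Er} there is $y$ with $d(y,z)=3r$. The ball $B(y,r)$ misses $F$ and $B(y,r)\subset B(x,5r)\subset B(y,16r)$, whence $\theta(5r)\le1-\eta$. On the other hand $\theta(s)=1$ for small $s$. So among the numbers $s=2^{-k}5r$, $k=0,1,\dots$, there is a smallest one, $s_x$, with $\theta(s)\le1-\eta$. Then $\theta(s_x/2)>1/2$, and $\theta(s_x)\ge\eta$ by doubling. The ball $B_x=B(x,s_x)$ therefore satisfies
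\begin{equation}\label{Eosc}
\int_{B_x}|\chi_F-(\chi_F)_{B_x}|\,d\mu=2\theta(s_x)(1-\theta(s_x))\,\mu(B_x)\ge\eta\,\mu(B_x).
\end{equation}

By compactness and the $5$--covering lemma, we can select finitely many of these balls, $B_j$ with radii $s_j$, so that the balls $\lambda B_j$ are disjoint and the balls $5\lambda B_j$ cover $K$. Now \eqref{Eosc}, \eqref{EP} and \eqref{Elayer} give
$$
\eta\sum_j\frac{\mu(B_j)}{s_j}\le\lim_{\varepsilon\to0^+}\sum_j\frac1{s_j}\int_{B_j}|v_\varepsilon-(v_\varepsilon)_{B_j}|\,d\mu\le4C_P\,a .
$$
Since $5\lambda s_j\le25\lambda r<\delta$, the lemma follows by doubling.
\end{proof}

For $L>0$ let
$$
\Xi_L=\{(\gamma,\ell)\in\Xi\colon \ell\le L,\ \gamma([0,1])\subset Y,\ \gamma(0)\in K,\ \gamma(1)\notin2B\}.
$$
This set is compact by the Arzel\`a--Ascoli theorem. Its curves are non--constant and have $\ell\ge r$.

\begin{lemma}\label{Lchain}
If $g\colon Y\to[0,\infty)$ is continuous and $I_\xi(g)\ge1$ for all $\xi\in\Xi_L$, then
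$$
\coH_\delta(K)\le C\int_Y\Bigl(g+\frac1L\Bigr)\,d\mu .
$$
\end{lemma}

\begin{proof}
Put $w=g+1/L$ and let $k\in\mathbb N$. A \textit{$k$--chain} is a sequence $x_0,\dots,x_n$ in $Y$, $n\ge0$, with $x_n\notin2B$ and $d(x_{j-1},x_j)\le r/k$. Its \textit{cost} is $\sum_{j=1}^nw(x_j)\,d(x_{j-1},x_j)$. For $x\in Y$ let $u_k(x)$ be the minimum of $1$ and the infimum of the costs of $k$--chains starting at $x$. Then $u_k=0$ on $Y\setminus2B$, and we extend $u_k$ by zero to $X$. If $x\in2B$ and $d(x,y)\le r/k$, then $y\in Y$, and either point can be put in front of a chain starting at the other. Thus
$$
|u_k(x)-u_k(y)|\le\max\{w(x),w(y)\}\,d(x,y).
$$
Hence $u_k$ is Lipschitz and $|\nabla u_k|\le w$ in $2B$. By Lemma \ref{Lbox} it suffices to show that $u_k\ge1/2$ on $K$ for some $k$.

If not, then for each $k$ there is a $k$--chain of cost less than $1/2$ starting in $K$. Its length $\ell_k=\sum_jd(x_{j-1},x_j)$ lies in $[r,L]$, because $w\ge1/L$. Divide $(0,1]$ into consecutive intervals $(t_{j-1},t_j]$ of lengths $d(x_{j-1},x_j)/\ell_k$. Set $\gamma_k=x_j$ on the $j$th interval and $\gamma_k(0)=x_0$. Then
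$$
d(\gamma_k(s),\gamma_k(t))\le\ell_k|s-t|+\frac rk,\qquad \ell_k\int_0^1g(\gamma_k(t))\,dt<\frac12 .
$$
Pass to a subsequence along which $\ell_k\to\ell$ and $\gamma_k(t)$ converges for all rational $t$. By the first estimate, $\gamma_k$ converges uniformly to an $\ell$--Lipschitz curve $\gamma$, and $\xi=(\gamma,\ell)\in\Xi_L$. By the second, $I_\xi(g)\le1/2$, a contradiction.
\end{proof}

\begin{lemma}\label{Ldual}
If $(\rho_i)$ is admissible for $\Gamma(K)$, then
$$
\coH_\delta(K)\le C\liminf_{i\to\infty}\int_Y\rho_i\,d\mu .
$$
\end{lemma}

\begin{proof}
Fix $L>0$. For a continuous function $f\colon\Xi_L\to\mathbb R$ define
$$
p(f)=\inf\Bigl\{\int_Yg\,d\mu\colon g\in C(Y),\ g\ge0,\ I_\xi(g)\ge f(\xi)\text{ for all }\xi\in\Xi_L\Bigr\}.
$$
The functional $p$ is non--negative and sublinear, and it is finite because $I_\xi(1)\ge r$. By the Hahn--Banach theorem there is a linear functional $\Lambda\le p$ on $C(\Xi_L)$ with $\Lambda(1)=p(1)$. It is positive, since $f\le0$ implies $\Lambda(f)\le p(f)=0$. So $\Lambda$ is represented by a Borel measure $\pi$ on $\Xi_L$ of mass $p(1)$. (If $\Xi_L$ is empty, then $p(1)=0$ and $\pi=0$.)

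For continuous $g\ge0$ the inequality $\Lambda\le p$, applied to $f(\xi)=I_\xi(g)$, yields
\begin{equation}\label{Eplan}
\int_{\Xi_L}I_\xi(g)\,d\pi(\xi)\le\int_Yg\,d\mu .
\end{equation}
Both sides are integrals of $g$ against finite Borel measures on the compact metric space $Y$. Hence \eqref{Eplan} holds for all Borel functions $g\ge0$. By \eqref{Eadm} and Fatou's lemma,
$$
p(1)=\pi(\Xi_L)\le\liminf_{i\to\infty}\int_{\Xi_L}I_\xi(\rho_i)\,d\pi(\xi)\le\liminf_{i\to\infty}\int_Y\rho_i\,d\mu .
$$
Lemma \ref{Lchain} says that $\coH_\delta(K)\le C\,(p(1)+\mu(Y)/L)$. Let $L\to\infty$.
\end{proof}

Summing over small balls we obtain the lower bound for compact sets.

\begin{lemma}\label{Lcomp}
For every compact set $K\subset X$ we have $\coH(K)\le C\,AM(\Gamma(K))$.
\end{lemma}

\begin{proof}
Let $(\rho_i)$ be admissible for $\Gamma(K)$. Given $\delta>0$, choose $r$ as in \eqref{Er} and a maximal $r$--separated set $z_1,\dots,z_N$ in $K$. The compact sets $K\cap\overline B(z_n,r)$ cover $K$, and by doubling no point lies in more than $C$ of the sets $Y_n=\overline B(z_n,3r)$. By Lemma \ref{Ldual},
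$$
\coH_\delta(K)\le C\sum_{n=1}^N\liminf_{i\to\infty}\int_{Y_n}\rho_i\,d\mu\le C\liminf_{i\to\infty}\int_X\rho_i\,d\mu .
$$
Take the supremum over $\delta$ and the infimum over $(\rho_i)$.
\end{proof}

\section{$\coH(E)\le C\,AM(\Gamma(E))$}

We use Choquet's capacitability theorem in the following form, see \cite[Theorem 30.13]{Kech}. Let $D$ be a compact metric space and let $c\colon2^D\to[0,\infty)$ be monotone. Suppose that $c(A)=\inf\{c(G)\colon G\supset A\text{ open in }D\}$ for all $A$, and that $c(\bigcup_nA_n)=\lim_nc(A_n)$ for all increasing sequences of sets. Then $c(E)=\sup\{c(K)\colon K\subset E\text{ compact}\}$ for every Suslin set $E\subset D$.

\begin{lemma}\label{Linner}
If $E\subset X$ is a Suslin set, then
$$
\coH(E)\le C_\mu^4\,\sup\{\coH(K)\colon K\subset E\text{ compact}\}.
$$
\end{lemma}

\begin{proof}
By \eqref{Ereg} we may assume that $E$ lies in a compact set $D$. For each $j\in\mathbb N$ choose a finite set $Z_j\subset D$ such that the balls $B(z,2^{-j})$, $z\in Z_j$, cover $D$. Let $\B_k$ be the family of the balls $B(z,2^{1-j})$ with $z\in Z_j$ and $j\ge k$. For $\U\subset\B_1$ and $A\subset D$ put
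$$
h(\U)=\sum_{B(z,r)\in\U}\frac{\mu(B(z,r))}{r},\qquad c_k(A)=\inf\{h(\U)\colon\U\subset\B_k\text{ covers }A\}.
$$
As $k\to\infty$, the contents $c_k$ increase to a Borel regular outer measure $c_\infty$ on $D$, and
\begin{equation}\label{Enet}
\coH(A)\le c_\infty(A)\le C_\mu^4\,\coH(A).
\end{equation}
The first inequality is clear. For the second, let a small ball $B(x,s)$ meet $D$, and take $j$ with $2s\le2^{-j}<4s$. Then $B(x,s)\subset B(z,2^{1-j})\subset B(x,16s)$ for some $z\in Z_j$, and we replace $B(x,s)$ by the middle ball.

We check that Choquet's theorem applies to $c_k$. This set function is finite and monotone, and it is outer regular because the balls are open. Let $A_1\subset A_2\subset\cdots$ have union $A\subset D$, and let $a=\lim_nc_k(A_n)$. We must show that $c_k(A)\le a$. Choose covers $\U_n\subset\B_k$ of $A_n$ with $h(\U_n)\le a+1/n$. Each family $\B_k\setminus\B_j$ is finite. So, after passing to a diagonal subsequence, there is $\U\subset\B_k$ such that for each $j>k$
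$$
\U_n\setminus\B_j=\U\setminus\B_j\qquad\text{for all large }n.
$$
Let $G$ be the union of the balls in $\U$. For fixed $j$ and $m$ and for large $n$, the family $\U_n\cap\B_j$ covers $A_m\setminus G$, and therefore
$$
h(\U\setminus\B_j)+c_j(A_m\setminus G)\le h(\U_n)\le a+\frac1n .
$$
Let $n\to\infty$, then $j\to\infty$, and finally $m\to\infty$, using \eqref{Ereg} for $c_\infty$. We obtain
$$
c_k(A)\le h(\U)+c_\infty(A\setminus G)\le a,
$$
as required.

Choquet's theorem and \eqref{Enet} now give $c_k(E)=\sup_Kc_k(K)\le C_\mu^4\sup_K\coH(K)$, where $K$ runs over the compact subsets of $E$. Let $k\to\infty$ and use \eqref{Enet} again.
\end{proof}

\begin{thm}\label{Tmain}
Assume \textup{(A)}. For every Suslin set $E\subset X$,
$$
C_1\,\coH(E)\le AM(\Gamma(E))\le C_2\,\coH(E),
$$
where $C_1>0$ depends only on $C_\mu$, $C_P$ and $\lambda$, and $C_2=C_\mu$.
\end{thm}

\begin{proof}
The right inequality is Theorem \ref{Tupper}. If $K\subset E$ is compact, then Lemma \ref{Lcomp} gives $\coH(K)\le C\,AM(\Gamma(K))\le C\,AM(\Gamma(E))$. The left inequality follows by Lemma \ref{Linner}.
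\end{proof}

For sets of $\sigma$--finite measure Lemma \ref{Linner} is not needed. As in \cite{HMM}, we use instead Lusin's theorem that a Suslin set in a Polish space is measurable with respect to every finite Borel measure \cite[Theorem 21.10]{Kech}.

\begin{thm}\label{Tsigma}
Assume \textup{(A)}. The inequalities of Theorem \ref{Tmain} also hold for every set $E\subset X$ of $\sigma$--finite $\coH$--measure.
\end{thm}

\begin{proof}
Only the left inequality needs a proof. By \eqref{Ereg} we may assume that $\coH(E)<\infty$, so that $E$ lies in a Borel set $F$ with $\coH(F)<\infty$. Let $(\rho_i)$ be admissible for $\Gamma(E)$ and put
$$
S=\bigl\{\gamma(0)\colon \xi=(\gamma,\ell)\in\Xi,\ \gamma\text{ non--constant},\ \liminf_iI_\xi(\rho_i)<1\bigr\}.
$$
This is a continuous image of a Borel subset of $\Xi$, hence a Suslin set, and $E\subset F\setminus S$ by \eqref{Eadm}. A path which meets $X\setminus S$ has a subpath which, in one of its two directions, starts in $X\setminus S$. Parametrizing that subpath by constant speed, we see that $(\rho_i)$ is admissible for $\Gamma(X\setminus S)$.

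The restriction of $\coH$ to $F$ is a finite Borel measure on $X$. It is therefore inner regular, and $F\setminus S$ is measurable for it. By Lemma \ref{Lcomp},
$$
\coH(E)\le\coH(F\setminus S)=\sup_{K\subset F\setminus S\text{ compact}}\coH(K)\le C\liminf_{i\to\infty}\int_X\rho_i\,d\mu .
$$
Take the infimum over $(\rho_i)$.
\end{proof}

In $\rn$ with the Lebesgue measure, (A) holds and $\coH$ is comparable to $\mathcal H^{n-1}$. So we also recover \cite[Corollary 4.6]{HMM}.

\begin{cor}
For sets $E\subset\rn$ which are Suslin or have $\sigma$--finite $\mathcal H^{n-1}$--measure, $AM(\Gamma(E))$ and $\mathcal H^{n-1}(E)$ are comparable, with constants depending only on $n$.
\end{cor}

\end{document}
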